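\documentclass{amsart}

\usepackage{amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\p}{\partial}
\newcommand{\ideal}[1]{{\left\langle#1\right\rangle}}

\DeclareMathOperator{\cid}{cid}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\edim}{embdim}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\title[The Lie algebra of derivations of a singularity]
{A solvability criterion and sharp rank bounds for the Lie algebra of derivations of a singularity}
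\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We bound the Levi factor of the Lie algebra of derivations of a complete local complex algebra by means of its order and its complete intersection defect.
This extends Schulze's solvability criterion from fat points to singularities of any dimension whose singular locus is at most a curve, with certain hypersurface double points as the only exceptions.
In every order at least $3$ we obtain a sharp bound for the rank of the Levi factor.
For fat points we find the least number of relations for each action of a semisimple Lie algebra on the cotangent space.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mm$ be the maximal ideal of $R=\CC[\![x_1,\dots,x_n]\!]$ and let $0\ne I\subseteq\mm^2$ be an ideal.
We call $S=R/I$ a \emph{singularity}, and a \emph{fat point} if $\dim S=0$.
We do not require $S$ to be reduced or equidimensional.
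Its embedding dimension is $\edim(S)=n$, its order $\ord(S)$ is the largest $m$ with $I\subseteq\mm^m$, and its first deviation $\varepsilon_1(S)=\dim_\CC I/\mm I$ counts its relations.
The \emph{complete intersection defect} of $S$ is
\[
\cid(S)=\varepsilon_1(S)-\height I=\varepsilon_1(S)-\edim(S)+\dim S.
\]

Generalizing Yau's theorem on moduli algebras \cite{Yau91}, Schulze \cite[Thm.~1]{Sch10} proved that $\Der_\CC S$ is solvable for every fat point with $\varepsilon_1(S)+1<\edim(S)+\ord(S)$.
Perepechko \cite{Per14} classified the nonsolvable cases in which the two sides are equal, and he passed to finite algebras that are not local.
Criteria for other classes of finite algebras are given in \cite{Per14,Das25,Sta25}, and a recent application is in \cite{LYZ26}.
In positive dimension, the solvability results known to us concern the case $\cid(S)=0$: see \cite{SW77,KT15} for isolated complete intersection singularities and \cite{GS09} for hypersurfaces.
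In this note we remove the restriction on the dimension from Schulze's criterion, and we determine how far from solvable the derivations can be when the inequality fails.

Denote by $\Der_\mm S$ the Lie algebra of derivations preserving the maximal ideal of $S$.
It is all of $\Der_\CC S$ if the singularity is isolated, since any other derivation splits off a free variable \cite[Thm.~30.1]{Mat89}.
Let $\rho(S)$ be the rank of a Levi factor of its image in $\gl(\mm/\mm^2)$.
Then $\rho(S)=0$ if and only if $\Der_\mm S$ is \emph{formally solvable}, that is, has solvable image in $\Der_\CC(S/\mm^kS)$ for all $k$.
For a fat point this is solvability in the usual sense.

\begin{thm}\label{solv}
Let $S$ be a singularity with $\dim\Sing S\le1$ such that
\[
\varepsilon_1(S)+\dim S+1<\edim(S)+\ord(S),
\]
that is, $\cid(S)<\ord(S)-1$.
Then $\Der_\mm S$ fails to be formally solvable if and only if $S$ is a hypersurface whose equation has a quadratic part of rank at least $3$.
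\end{thm}

For $\dim S=0$ this is Schulze's theorem.
It also covers, for instance, all isolated almost complete intersection singularities of order at least $3$.
Neither hypothesis can be relaxed: $\fsl_2(\CC)$ acts on $\CC[\![x,y]\!]/\ideal{x,y}^m$, which has defect $m-1$, and on $\CC[\![x,y,z]\!]/\ideal{z^m}$, which has a singular locus of dimension $2$.

In order at least $3$, Theorem~\ref{solv} is the first case of an inequality valid for all singularities.
Set
\[
\sigma(S)=\sum_\Sigma(\dim\Sigma-1),
\]
where $\Sigma$ runs through the irreducible components of $\Sing S$ of positive dimension.
Thus $\sigma(S)=0$ means that $\dim\Sing S\le1$.

\begin{thm}\label{rank}
Let $S$ be a singularity of order $m\ge3$ with $r=\rho(S)-\sigma(S)>0$.
Then
\[
\cid(S)\ge
\begin{cases}
(m-1)\cdot r&\text{if }m\ge4,\\
\max\{2,2r-1\}&\text{if }m=3.
\end{cases}
\]
Equality occurs for all values $m\ge3$ and $\rho(S)>\sigma(S)\ge0$.
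\end{thm}

For fat points we can prescribe the whole representation rather than the rank.
Denote by $V(\lambda)$ the irreducible module of highest weight $\lambda$ over a semisimple Lie algebra, and by $d(\lambda)$ its dimension.

\begin{thm}\label{fat}
Let $S$ be a fat point of order $m$, let $\fs\subseteq\Der_\CC S$ be semisimple, and write $\mm/\mm^2\cong\bigoplus_aV(\lambda_a)$.
Then
\[
\varepsilon_1(S)\ge\sum_ad(m\lambda_a),
\]
and in particular $\cid(S)\ge(m-1)\cdot\rk\fs$.
Equality holds in the displayed inequality for some $S$, given any $m\ge2$, any $\fs\ne0$, and any faithful $\fs$-module $\bigoplus_aV(\lambda_a)$.
\end{thm}

For $\fs=\fsl_2(\CC)$ this inequality is the one behind Schulze's proof.
The general case shows which semisimple Lie algebras can occur below a given defect.

\begin{cor}\label{which}
Let $\fs=\fs_1\oplus\dots\oplus\fs_s$ be a sum of simple Lie algebras.
The least defect of a fat point $S$ of order $m$ with $\fs\subseteq\Der_\CC S$ is
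\[
\sum_{i=1}^s\min\{d(m\omega)-d(\omega)\mid\omega\text{ a fundamental weight of }\fs_i\}.
\]
\end{cor}

If the socle is small, the threshold $\ord(S)-1$ for the defect doubles.

\begin{cor}\label{gor}
Let $S$ be a fat point whose socle has dimension less than $\ord(S)$, for example a Gorenstein fat point.
Then $\Der_\CC S$ is solvable if $\varepsilon_1(S)+2<\edim(S)+2\ord(S)$.
This is sharp for Gorenstein fat points of every order.
\end{cor}

\begin{rmk}
Theorem~\ref{rank} does not extend to order $2$, even away from hypersurfaces.
The $2$-minors of a generic $2\times3$ matrix define an isolated singularity with $\cid(S)=1$ and $\rho(S)\ge3$.
We do not know the best rank bound for non-hypersurfaces of order $2$, nor whether the sum defining $\sigma(S)$ can be replaced by a maximum.
For reduced hypersurfaces of order at least $3$, Granger and Schulze \cite[\S4]{GS09} bound the rank by $\dim\Sing S$.
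\end{rmk}

Three ideas below come from earlier work.
Invariant spaces of minimal generators go back to M\"uller \cite[Hilfssatz~2]{Mue86}.
Restricting them to the highest weight variables is the method of \cite{Sch10}, as simplified in \cite{Per14}.
Weights of partial derivatives were used to find singular points of a hypersurface in \cite[\S4]{GS09}.
Our main new tool is Lemma~\ref{window}, which bounds the defect by the number of weights of relations in an interval.

\section{Proofs}

Throughout, $m=\ord(S)$ and $c=\height I$, and weights are counted with multiplicity.
We use the Jacobian criterion for power series rings \cite[\S30]{Mat89} in the following form.
If $J\subseteq\pp$ are ideals of $R$, $\pp$ is prime, and $(R/J)_\pp$ is regular, then the Jacobian matrix of generators of $J$ has rank $\height JR_\pp$ modulo $\pp$.

We begin with a standard linearization (cf.~\cite{Mue86,GS09}).

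\begin{lem}\label{lin}
Let $\fs$ be a semisimple subalgebra of the image of $\Der_\mm S$ in $\gl(\mm/\mm^2)$.
For a suitable presentation $S=R/I$, the action of $\fs$ on $V=\ideal{x_1,\dots,x_n}_\CC\cong\mm/\mm^2$, extended to $R$ by derivations, preserves $I$.
Moreover, every invariant ideal $J\subseteq R$ contains an invariant complement of $\mm J$.
\end{lem}

\begin{proof}
Let $D_k$ be the image of $\Der_\mm S$ in $\Der_\CC(S/\mm^kS)$.
By Levi's theorem, $\fs\to D_2$ lifts successively along the surjections $D_{k+1}\to D_k$.
In the limit, $\fs$ acts on $S$.
If $J$ is an invariant ideal of $S$, complete reducibility lifts the identity of $J/\mm J$ successively to equivariant maps into $J/\mm^kJ$, and hence into $J$.
For $J=\mm S$ this gives an equivariant surjection $R\to S$.
The same lifting applies to ideals of $R$.
\end{proof}

In the situation of Lemma~\ref{lin}, with $\fs\ne0$, we fix an invariant complement $F$ of $\mm I$ in $I$.
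So $F$ generates $I$ and $\cid(S)=\dim F-c$.
We also fix Cartan and Borel subalgebras of $\fs$.
A root vector $X$ is nilpotent on each $R/\mm^k$.
Therefore an ideal is invariant if and only if it is stable under all the automorphisms $\exp(aX)$, $a\in\CC$.

Let $\fs_1,\dots,\fs_s$ be the simple ideals of $\fs$, and set $l_i=\rk\fs_i$ and $l=\rk\fs$.
Let $h_i$ be the sum of the positive coroots of $\fs_i$, and set $h=h_1+\dots+h_s$.
The element $h_i$ takes the value $2$ on the simple roots of $\fs_i$, and it is the standard semisimple element of a principal $\fsl_2(\CC)\subseteq\fs_i$.

Let $V'=\fs V$ be the sum of the nontrivial irreducible summands of $V$, and set $n'=\dim V'$.
We choose the variables to be weight vectors compatible with a decomposition of $V$ into irreducible modules.
We number them so that $x_1,\dots,x_k$ are the highest weight vectors of $V'$, of weights $\lambda_1,\dots,\lambda_k$.

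By Weyl's formula, $d(\lambda)$ is a product of affine linear functions in the coordinates of $\lambda$ with respect to the fundamental weights.
Each factor has nonnegative coefficients and constant term $1$.
So $\log d$ is concave on the real dominant cone, and $d(e\lambda)-1\ge e\cdot(d(\lambda)-1)$ for $e\ge1$.
Since $\fs$ embeds into $\bigoplus_{a=1}^k\fsl(V(\lambda_a))$, we obtain
\begin{equation}\label{weyl}
\sum_{a=1}^kd(e\lambda_a)\ge n'+(e-1)(n'-k)\quad\text{and}\quad n'-k\ge l.
\end{equation}

Let $H$ be a nonnegative integer combination of $h_1,\dots,h_s$.
The $H$-weights of a finite dimensional $\fs$-module are integers, and they are symmetric about $0$.
Denote by $u_a$ the $H$-weight of $x_a$.
For integers $t\ge1$, consider the coordinate subspaces
\[
C(H,t)=\{x_a=0\text{ whenever }u_a<t\},\qquad L=\{x_{k+1}=\dots=x_n=0\}
\]
of $\CC^n$, and note that $L\subseteq C(h,1)$.
A series in $\mm^e$ of $H$-weight $w$ restricts to a polynomial on $C(H,t)$, which is zero unless $w\ge et$.
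So it makes sense to speak of common zeros in $C(H,t)$ of a finite dimensional submodule of $R$.
For $0\ne p\in C(H,t)$, let $\pp(p)$ be the kernel of
\[
R\to\CC[\![\tau]\!],\quad x_a\mapsto p_a\tau^{u_a}.
\]
This map sends a series $f$ of weight $w$ to $f(p)\tau^w$.
The prime $\pp(p)$ does not contain $V'$, and it contains $I$ if $p$ is a common zero of $F$.

\begin{lem}\label{nozero}
Let $E\subseteq\mm^e$, $e\ge1$, be a finite dimensional submodule without common zero in $L\setminus\{0\}$.
Then $\dim\fs E\ge\sum_{a=1}^kd(e\lambda_a)$.
If $F$ has no common zero in $L\setminus\{0\}$, then
\[
\cid(S)\ge\sum_{a=1}^k\bigl(d(m\lambda_a)-d(\lambda_a)\bigr)\ge(m-1)\cdot l.
\]
\end{lem}

\begin{proof}
Arrange that $d(e\lambda_1)\ge\dots\ge d(e\lambda_k)$.
Decompose $E$ into irreducible modules with highest weight vectors $f_b$ of weights $\mu_b$.
Negative root vectors map $R$ into $\ideal{x_{k+1},\dots,x_n}$, so the restriction of $E$ to $L$ is spanned by the $f_b$.

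Fix $i\le k$.
By Krull's height theorem, at least $i$ of the $f_b$ are nonzero on the coordinate subspace of $x_1,\dots,x_i$.
For each of them, $\mu_b=e_1\lambda_1+\dots+e_i\lambda_i$ with $e_a\ge0$ and $e'=e_1+\dots+e_i\ge e$.
Thus $\mu_b$ is a convex combination of $e'\lambda_1,\dots,e'\lambda_i$, and concavity of $\log d$ gives
\[
d(\mu_b)\ge\min_{a\le i}d(e'\lambda_a)\ge d(e\lambda_i)>1.
\]
So the $i$th largest summand of $E$ is nontrivial of dimension at least $d(e\lambda_i)$.
Summing over $i$ proves the first claim.

As $\fs$ acts trivially on $R/\ideal{V'}$, the module $\fs F$ maps to zero there.
Hence $\dim S\ge(n-n')-(\dim F-\dim\fs F)$, that is, $\cid(S)\ge\dim\fs F-n'$.
The second claim now follows from the first and \eqref{weyl}.
\end{proof}

This is enough to settle the case of fat points.

\begin{proof}[Proof of Theorem~\ref{fat}]
For $\fs=0$ the claim is Krull's height theorem.
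Otherwise Lemma~\ref{lin} applies to $\fs$, because the kernel of $\Der_\CC S\to\gl(\mm/\mm^2)$ is nilpotent.
No prime $\pp(p)$ contains the $\mm$-primary ideal $I$.
So Lemma~\ref{nozero} gives both inequalities, the trivial summands of $V$ contributing $d(0)=1$ each.

Conversely, let $V=\bigoplus_aV(\lambda_a)$ be faithful, and let $I$ be generated by the Cartan components $V(m\lambda_a)\subseteq\operatorname{Sym}^mV(\lambda_a)$.
Then $I$ is invariant of order $m$ with $\sum_ad(m\lambda_a)$ minimal generators.
It contains the $m$th power of every vector in the group orbit of a highest weight vector of $V(\lambda_a)$.
These orbits span $V$, so $I$ is $\mm$-primary.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{which}]
The polynomial $\Delta(\lambda)=d(m\lambda)-d(\lambda)$ has nonnegative coefficients and no constant term.
So $\Delta(\lambda+\mu)\ge\Delta(\lambda)+\Delta(\mu)$ for dominant $\lambda$ and $\mu$.
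The module $\bigoplus_aV(\lambda_a)$ is faithful exactly if each $\fs_i$ has a fundamental weight occurring in some $\lambda_a$.
Hence $\sum_a\Delta(\lambda_a)$ is minimized by taking one fundamental module for each $\fs_i$, and Theorem~\ref{fat} yields the claim.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{gor}]
Suppose that $\fsl_2(\CC)\subseteq\Der_\CC S$ and $\cid(S)<2(m-1)$.
With highest weights written as integers, Theorem~\ref{fat} reads $\cid(S)\ge(m-1)\sum_a\lambda_a$.
So $V'$ is the $2$-dimensional irreducible module.
Among the monomials divisible by $x_1^{m-1}$ that are nonzero in $S$, choose one of maximal degree.
It lies in the socle and generates an irreducible module of dimension at least $m$.
As the socle is invariant, this contradicts the hypothesis.

For sharpness, let $q=x_1^2+x_2^2+x_3^2$ and let $\mathcal H_b$ be the space of harmonic forms of degree $b$ in three variables.
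Then $\CC[x_1,x_2,x_3]=\bigoplus_{a,b}q^a\mathcal H_b$ and $V\cdot\mathcal H_b=\mathcal H_{b+1}\oplus q\mathcal H_{b-1}$, where $\mathcal H_{-1}=0$.
So $S=R/\ideal{\mathcal H_m}=\bigoplus_{a+b<m}q^a\mathcal H_b$ has socle $\CC q^{m-1}$.
It has $2m+1$ relations and carries an action of $\so_3(\CC)$.
\end{proof}

We turn to arbitrary dimension.
The first step is to discard the part of $\fs$ that moves the singular locus.

\begin{lem}\label{sing}
There is an ideal $\fs^0\subseteq\fs$ of rank at least $l-\sigma(S)$ such that $\fs^0V$ is contained in every prime $\pp\supseteq I$ for which $S_\pp$ is not regular.
\end{lem}

\begin{proof}
For a root vector $X$, the divisible group $\exp(\CC X)$ permutes the finitely many minimal primes $\qq\subseteq R$ of $\Sing S$, so it fixes each of them.
Hence $\fs$ acts on the domain $R/\qq$.
Let $l'$ be the rank of its image in $\Der_\CC(R/\qq)$.
It suffices to show that $l'>0$ implies $l'\le\dim R/\qq-1$, for then the intersection $\fs^0$ of the kernels of these actions is as required.

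The image of $\fs$ acts faithfully on the image of $V$ in $R/\qq$.
Let $y_1,\dots,y_\nu$ be a basis of weight vectors of the latter.
Evaluating on $l'$ of them with linearly independent weights shows that a basis $H_1,\dots,H_{l'}$ of the Cartan subalgebra is linearly independent over $R/\qq$.
The $H_i$ are traceless, so they annihilate $y=y_1\cdots y_\nu$.

Let $X$ be a root vector that acts nontrivially, and let $k_a$ be maximal with $X^{k_a}y_a\ne0$.
Then $X^{k_1+\dots+k_\nu}y$ is a nonzero multiple of $\prod_aX^{k_a}y_a\ne0$, whence $Xy\ne0$.
So $H_1,\dots,H_{l'},X$ are linearly independent over $R/\qq$.
But $\Der_\CC(R/\qq)$ has rank $\dim R/\qq$ by the Jacobian criterion.
\end{proof}

Assume from now on that $\rho(S)>\sigma(S)$.
We apply Lemma~\ref{lin} to a Levi factor and then replace $\fs$ by $\fs^0$.
Thus $l\ge\rho(S)-\sigma(S)$.
By the Jacobian criterion, the Jacobian matrix $\p F$ of a basis of $F$ satisfies
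\begin{equation}\label{jac}
\rk(\p F\bmod\pp)\ge c\ge1\quad\text{for all primes }\pp\supseteq I\text{ with }V'\not\subseteq\pp.
\end{equation}
For a basis of weight vectors and $\pp=\pp(p)$, this matrix arises from $\p F(p)$ by scaling rows and columns by powers of $\tau$.
So $\rk\p F(p)\ge c$ for every nonzero common zero $p\in C(H,t)$ of $F$.

\begin{lem}\label{window}
If $F$ has a nonzero common zero in $C(H,t)$, then $\cid(S)$ is at least the number of $H$-weights of $F$ in the interval $[-mt,(m-2)t)$.
\end{lem}

\begin{proof}
The interval grows with $t$, so we may take $t$ maximal.
We indicate sums of $H$-weight spaces by subscripts.
The only common zero of $F$ in $C(H,t+1)$ is the origin, and $F_{\le mt}$ vanishes identically on this space.
Krull's height theorem and the symmetry of weights give
\[
\dim V_{<-t}=\dim V_{>t}\le\dim F_{>mt}=\dim F_{<-mt}.
\]
Let $0\ne p\in C(H,t)$ be a common zero of $F$.
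If $f\in F$ has weight less than $(m-2)t$ and $u_a\ge-t$, then $\p f/\p x_a\in\mm^{m-1}$ has weight less than $(m-1)t$, so it vanishes at $p$.
This zero block in $\p F(p)$ shows that
\[
c\le\rk\p F(p)\le\dim V_{<-t}+\dim F_{\ge(m-2)t}\le\dim F_{<-mt}+\dim F_{\ge(m-2)t}.
\]
Subtracting from $\dim F$ proves the claim.
\end{proof}

The next lemma serves for ideals of height $1$.

\begin{lem}\label{double}
Suppose that $I\subseteq\ideal{g}$ where $g\in\mm^2$ and $\fs g=0$.
Then the quadratic part $q$ of $g$ has rank at least $n'$, and $V'$ carries a nondegenerate invariant quadratic form.
In particular, $n'\ge\max\{3,2l\}$.
\end{lem}

\begin{proof}
Decompose $V=Y\oplus Z$ into submodules, where $Y$ is spanned by the partial derivatives of $q$.
Choose bases of weight vectors $y_a$ of $Y$ and $z_b$ of $Z$.
Then $q$ is a nondegenerate form in the $y_a$, and $\p g/\p z_b\in\mm^2$.
It suffices to show that $Z$ is a trivial module, for then $Y$ is the orthogonal sum of $V'$ and a trivial module.

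The $\p g/\p y_a$ span a submodule of $R$, and their linear parts form a basis of $Y$.
Dividing by them gives an equivariant retraction $\pi\colon R\to\CC[\![z]\!]$.
Suppose that the largest $h$-weight $t$ of $Z$ is positive, and let it be that of $z_1$.
The series $\pi(g)$ and $\pi(\p g/\p z_b)$ have order at least $2$ and weight at most $t$, so they vanish on the $z_1$-axis.
The kernel $\pp$ of the resulting map $R\to\CC[\![z_1]\!]$ therefore contains $g$ and all its partial derivatives, but not $z_1\in V'$.
Then $I\subseteq\pp$ and $\p F\equiv0$ modulo $\pp$, contrary to \eqref{jac}.
\end{proof}

For ideals of larger height we must count the weights in Lemma~\ref{window}.
Let $j_i$ be the least value of a fundamental weight of $\fs_i$ on $h_i$.
This is the least coefficient of a simple coroot in $h_i$.
The tables in \cite{Bou68} give
\begin{equation}\label{table}
j_i=l_i\text{ in type }A,\quad j_i=2l_i-2\text{ in type }D\ (l_i\ge4),\quad j_i\ge2l_i-1\text{ otherwise}.
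\end{equation}
In particular, $j_i\ge l_i$.

Suppose that $m\ge3$ and set $N=m-2$.
Let $A$ be an irreducible $\fs_i$-module with largest $h_i$-weight $M$.
We call $A$ \emph{short} if $M<Nj_i$, \emph{critical} if $M\in\{Nj_i,Nj_i+1\}$, and \emph{long} if $M\ge Nj_i+2$.
Denote by $\gamma(A)$ the number of $h_i$-weights of $A$ in $[-mj_i,Nj_i)$.

\begin{lem}\label{count}
If $A$ is short, then $\gamma(A)=\dim A$.
If $A$ is critical, then $\gamma(A)=\dim A-1\ge M\ge Nl_i$.
If $A$ is long, then $\gamma(A)\ge(N+1)l_i$.
\end{lem}

\begin{proof}
The $h_i$-weights of $A$ are $M,M-2,\dots,-M$, and $M$ has multiplicity $1$.
This gives the first two claims.

Let $A$ be long, and decompose it into irreducible modules over the principal $\fsl_2(\CC)$, which we call strings.
The string of highest weight $M$ has $Nj_i+1$ weights in $[-Nj_i-2,Nj_i)\subseteq[-mj_i,Nj_i)$.
If $j_i\ge2l_i-1$ this suffices, because
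\[
N(2l_i-1)+1-(N+1)l_i=(N-1)(l_i-1)\ge0.
\]
By \eqref{table}, there remain type $D$, and type $A$ with $l_i\ge2$.

Let $\mu$ be the highest weight of $A$.
Recall that $\nu-\alpha$ is a weight whenever $\nu$ is a weight with $\nu(\alpha^\vee)>0$.
By induction, $\mu-\sum_{\alpha\in\Theta}\alpha$ is a weight for every connected set $\Theta$ of simple roots that contains some $\beta$ with $\mu(\beta^\vee)>0$.

In type $D$, fix such a $\beta$.
We may take for $\Theta$ the complement of either of two end nodes different from $\beta$.
So some $h_i$-weight is multiple, and there is a second string.
It contains the weight $0$ or $-1$, whence
\[
\gamma(A)\ge N(2l_i-2)+2=(N+1)l_i+(N-1)(l_i-2).
\]

In type $A$, we claim that $M-2$ or $M-4$ is a multiple $h_i$-weight.
If $\mu$ is positive at an inner node $\alpha_a$, use $\mu-\alpha_a-\alpha_{a\pm1}$.
If it is positive at both end nodes, use $\mu-\alpha_1$ and $\mu-\alpha_{l_i}$.
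Otherwise, up to symmetry, $\mu=b\omega_1$, where $b\ge2$ because $M>l_i$.
Then use $\mu-2\alpha_1$ and $\mu-\alpha_1-\alpha_2$.
So there is a second string, of highest weight at least $M-4\ge Nl_i-2$.
It has at least $Nl_i-1$ weights in $(-Nl_i,Nl_i)$, whence $\gamma(A)\ge2Nl_i\ge(N+1)l_i$.
\end{proof}

We can now prove the rank bound.

\begin{proof}[Proof of Theorem~\ref{rank}]
As $l\ge r$, it suffices to prove the inequality with $l$ in place of $r$.
By Lemma~\ref{nozero}, we may assume that $F$ has a nonzero common zero in $L$.

\smallskip
\emph{The case $c=1$.}
Let $\ideal{g}\subseteq\mm$ be the smallest principal ideal containing $I$.
It is stable under every automorphism preserving $I$, hence invariant.
By Lemma~\ref{lin}, we may assume that $\fs g=0$.
By Lemma~\ref{double}, $g$ has order $1$ or $2$.
So $E=F/g$ is a submodule of $\mm^e$, where $e=m-\ord g\ge1$.

Having weight $0$, the series $g$ vanishes on $L$.
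A common zero $0\ne p\in L$ of $E$ would give $I\subseteq\pp(p)^2$, contrary to \eqref{jac}.
Thus Lemma~\ref{nozero} and \eqref{weyl} yield
\[
\cid(S)=\dim E-1\ge n'+(e-1)(n'-k)-1.
\]
If $\ord g=1$, this is at least $(m-1)l$ because $n'>n'-k\ge l$.

If $\ord g=2$, then $n'\ge\max\{3,2l\}$ by Lemma~\ref{double}, which settles $m=3$.
It also settles $m\ge4$, unless $n'=2l$ and $n'-k=l$.
In that event $V'$ is a sum of $l$ irreducible modules of dimension $2$, and comparing ranks gives $\fs=\fsl_2(\CC)^l$.
But then $V'$ has no nonzero invariant quadratic form, contrary to Lemma~\ref{double}.

\smallskip
\emph{The case $c\ge2$.}
Let $0\ne L_i\subseteq L$ be the coordinate subspace of those $x_a$, $a\le k$, with $\lambda_a(h_i)>0$.
Then $L_i\subseteq C(h_i,j_i)$.
Call $i$ \emph{moving} if $F$ has a nonzero common zero in $L_i$.

There is a moving index.
Indeed, let $0\ne p\in L$ be a common zero of $F$.
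Choose $i$ such that
\[
u/v=\max\{\lambda_a(h_i)/\lambda_a(h)\mid p_a\ne0\}
\]
with positive integers $u$ and $v$.
The limit of $p$ under the one-parameter group of $uh-vh_i$ exists, and it is a nonzero common zero in $L_i$.
We renumber so that $1$ is moving and $l_1$ is maximal among the moving indices.

Decompose $F$ into irreducible summands $B=A_1\otimes\dots\otimes A_s$, where $A_i$ is an irreducible $\fs_i$-module.
Call $B$ \emph{mixed} if at least two of the $A_i$ are nontrivial.
Set $h'=h_2+\dots+h_s$, and choose an integer $b$ larger than all $h'$-weights of $F$.
Then $L_1\subseteq C(H,bj_1)$ for $H=bh_1+h'$, and Lemma~\ref{window} gives
\begin{equation}\label{sum}
\cid(S)\ge\sum_B\Gamma(B),
\end{equation}
where $\Gamma(B)$ is the number of $H$-weights of $B$ in $[-mbj_1,Nbj_1)$.

A vector of $(h_1,h')$-weight $(w,w')$ is counted exactly if $-mj_1<w<Nj_1$, or $w=-mj_1$ and $w'\ge0$, or $w=Nj_1$ and $w'<0$.
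Setting $d_1=\gamma(A_1)\ge1$ and $d_i=\dim A_i$ for $i\ge2$, we obtain
\begin{equation}\label{Gamma}
\Gamma(B)=d_1\cdots d_s+\kappa D.
\end{equation}
Here $D$ is the number of negative $h'$-weights of $A_2\otimes\dots\otimes A_s$, and $\kappa$ is the multiplicity of the $h_1$-weight $Nj_1$ in $A_1$ minus that of $-mj_1$.
These two weights have the same parity and $0<Nj_1<mj_1$, so $\kappa\ge0$.

We now distribute the indices $i$ among the summands $B$.
Suppose that no summand has a long factor $A_i$.
Then all $h_i$-weights of $F$ are less than $mj_i$, so $F$ vanishes on $L_i$ and $i$ is moving.
By Lemma~\ref{window}, at least $c\ge2$ of the $h_i$-weights of $F$ lie outside $[-mj_i,Nj_i)$.
By Lemma~\ref{count}, the $\fs_i$-module $F$ then has at least two critical summands.
So for every $i$ one of the following holds, and we use the first that does.
\begin{enumerate}
\item[(a)] Some $B$ has a long factor $A_i$. We attach $i$ to one such $B$.
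\item[(b)] The index $i$ is moving, and some mixed $B$ has a critical factor $A_i$. We attach $i$ to one such $B$.
\item[(c)] Two summands $B$ are not mixed and have a critical factor $A_i$.
\end{enumerate}
In case (c), the two summands are used for no other index.
By Lemma~\ref{count}, they contribute at least $2Nl_i\ge(N+1)l_i$ to \eqref{sum}.

Let $P\ne\emptyset$ be the set of indices attached to a summand $B$, and set $l_P=\sum_{i\in P}l_i$.
We claim that
\begin{equation}\label{claim}
\Gamma(B)\ge
\begin{cases}
2l_P-1&\text{if $N=1$, $B$ is mixed, and $1\in P$},\\
(N+1)l_P&\text{otherwise}.
\end{cases}
\end{equation}
The first alternative occurs for at most one $B$, and only if $l\ge s\ge2$.
So \eqref{sum} and \eqref{claim} imply the desired inequality.

If $B$ is not mixed, then $P=\{i\}$ with $A_i$ long, and \eqref{claim} follows from Lemma~\ref{count}.
Let $B$ be mixed.
We shall use that
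\begin{equation}\label{prod}
a_1\cdots a_\nu\ge2\bigl((a_1-1)+\dots+(a_\nu-1)\bigr)\quad\text{for }\nu\ge2\text{ and }a_1,\dots,a_\nu\ge2,
\end{equation}
which follows by induction from $(a_1-2)(a_2-2)\ge0$.
By Lemma~\ref{count}, we have $d_i\ge2$ whenever $A_i$ is nontrivial, and $d_i\ge Nl_i+1$ for $i\in P$.
The only possible exception is $i=1$ with $A_1$ critical and $d_1=Nl_1$.
Apart from this exception, \eqref{Gamma} and \eqref{prod} give $\Gamma(B)\ge2Nl_P$, and \eqref{claim} holds.

In the exceptional case, Lemma~\ref{count} forces the largest $h_1$-weight of $A_1$ to be $Nj_1$.
So $\kappa=1$, and $D\ge1$ because $B$ is mixed.
Hence $\Gamma(B)\ge d_1\cdots d_s+1$.
If $d_1\ge2$, then \eqref{prod} gives $\Gamma(B)\ge2Nl_P-1$ for $1\in P$, and $\Gamma(B)\ge2Nl_P$ for $1\notin P$.
This implies \eqref{claim}.

If $d_1=1$, then $N=l_1=1$.
An index $i\in P\setminus\{1\}$ either has $A_i$ long, or it is moving and then $l_i\le l_1=1$.
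In both cases $d_i\ge2l_i$.
So $\Gamma(B)\ge2l_{P\setminus\{1\}}+1$, and \eqref{claim} holds again.

\smallskip
\emph{Sharpness.}
The tensor product of $r$ copies of $\CC[\![x,y]\!]/\ideal{x,y}^m$ is a fat point of order $m$ and defect $(m-1)r$ on which $\fsl_2(\CC)^r$ acts faithfully.
For $m=3$ and $r\ge2$, take instead $n=2r$ and $I=(x_1^2+\dots+x_n^2)\cdot\mm$.
This is an isolated singularity of order $3$ and defect $2r-1$ on which $\so_{2r}(\CC)$ acts faithfully.

To reach a given value $\sigma\ge1$ of $\sigma(S)$, adjoin $\sigma+1$ free variables.
Order and defect are unchanged, the singular locus becomes irreducible of dimension $\sigma+1$, and $\fsl_{\sigma+1}(\CC)$ acts in addition.
In all these examples $\rho(S)-\sigma(S)\ge r$.
Equality holds because the bound just proved increases strictly with $r$.
\end{proof}

It remains to treat order $2$ in the solvability criterion.

\begin{proof}[Proof of Theorem~\ref{solv}]
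By the splitting lemma, an equation whose quadratic part has rank at least $3$ can be written as $x_1^2+x_2^2+x_3^2+g(x_4,\dots,x_n)$.
So $\so_3(\CC)$ acts on such a hypersurface, and $\rho(S)>0$.

Conversely, suppose that $\rho(S)>0=\sigma(S)$ and $\cid(S)<m-1$.
Theorem~\ref{rank} forces $m=2$, and then $\dim F=c$.
Condition \eqref{jac} persists for semisimple subalgebras of $\fs$, so we may assume that $\fs=\fsl_2(\CC)$.
By Lemma~\ref{nozero}, $F$ has a nonzero common zero in $L\subseteq C(h,1)$.
By Lemma~\ref{window}, neither $-1$ nor $-2$ is a weight of $F$, so $\fs F=0$.

Let $t$ be the largest weight of $V$.
Let $y_1,\dots,y_\nu$ and $z_1,\dots,z_\nu$ be the variables of weight $t$ and $-t$, respectively.
Every $f\in F$ vanishes on $C(h,t)$, and so do all its partial derivatives other than the $\p f/\p z_b$.
The latter restrict to linear forms in $y_1,\dots,y_\nu$, which make up a square matrix $Q(f)$ depending linearly on $f$.

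By \eqref{jac}, $\p F(p)$ has rank $\dim F$ for all $0\ne p\in C(h,t)$.
Hence $Q(f)$ is invertible for all $f\ne0$.
The form $\det Q$ on $F$ thus has no nontrivial zero, which forces $\dim F=1$.
So $S$ is a hypersurface, and by Lemma~\ref{double} the quadratic part of its equation has rank at least $3$.
\end{proof}

\end{document}
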